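\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\newtheorem{rema}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf On Cauchy splittings of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every spacelike Cauchy hypersurface $S$ of a globally hyperbolic spacetime is the zero slice of a splitting $M=\R\times S$, $g=N^2(-dt^2+g_t)$, in which the unit-lapse metric $-dt^2+g_t$ has bounded geometry. Moreover, the second fundamental form and the curvature of the slices decay as $\rho^{-1}$ and $\rho^{-2}$ in the distance $\rho$ of $dt^2+g_t$, with constants depending only on the dimension. We also determine exactly which rates of decay in $t$ of the second fundamental form are attainable in all globally hyperbolic spacetimes.
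\end{abstract}

\section{Introduction}

Geroch \cite{G} showed that a globally hyperbolic spacetime $(M,g)$ is homeomorphic to $\R\times S$, where $S$ is a Cauchy hypersurface. Bernal and S\'anchez \cite{BS1} proved that $S$ can be taken smooth and spacelike, so that the homeomorphism can be replaced by a diffeomorphism. Later they constructed a Cauchy temporal function $t$ \cite{BS2} with any prescribed spacelike Cauchy hypersurface as its zero level \cite{BS3}. Its gradient flow gives a splitting
\begin{equation}\label{split}
M=\R\times S,\qquad g=N^2\hat g,\qquad \hat g=-dt^2+g_t .
\end{equation}
The function $t$ determines the lapse $N$ and the \emph{normalised metric} $\hat g$. It also determines the Riemannian metric $G=dt^2+g_t$ and the second fundamental form $K=\frac12\partial_tg_t$ of the slices in $(M,\hat g)$.

Other constructions of $t$ were given in \cite{FS,CGM}, and several refinements are known. M\"uller and S\'anchez \cite{MS} obtained $N\le1$ (a \emph{steep} function), and M\"uller \cite{Mu} added invariance under a compact group. Bernard and Suhr \cite{BSu1,BSu2} obtained $dt(v)\ge|v|_h$ on future causal vectors, for any Riemannian metric $h$ and with $S$ prescribed; see also Minguzzi \cite{Mi}. Burgos, Flores and S\'anchez \cite{BFS} showed that this inequality holds for some complete $h$ exactly when $G$ is complete.

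These estimates involve only the first derivative of $t$, and they do not bound the variation of $g_t$. Global analysis on (\ref{split}) usually needs such bounds, which are then assumed. Thus Choquet-Bruhat and Cotsakis \cite{CC} assume a lapse bounded above and below and a uniform lower bound for the metrics $g_t$. G\'erard, Oulghazi and Wrochna \cite{GOW} assume bounded geometry up to a conformal factor. On the role of uniform bounds for a given splitting, see \cite[Sections 3 and 6]{Sa}.

The closest earlier result is due to M\"uller and Nardmann \cite[Corollary 1.9]{MN}. For any \emph{given} temporal function they find a conformal metric in which the levels are complete, with large injectivity radius, small curvature and small second fundamental form. They do not bound the lapse of that metric, so their estimates do not compare one slice with another. If unit lapse is required, no freedom is left in the conformal factor, and bounded geometry may be impossible for the given foliation (Proposition \ref{two}). One has to construct the temporal function itself, with derivatives that are small in a metric built from its own gradient. We have not found such a construction in the literature, even for the purpose of bounding $K$ alone.

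To state our result, let $D$ be the Levi-Civita connection of $g_t$. For $k\ge1$, let $Q_k:M\to[0,\infty)$ be the largest of the $G$-norms of the following tensors:
\begin{itemize}
\item $D^i\partial_t^jK$ with $i+j=k-1$, and $D^i\partial_t^j\log N$ with $i+j=k$;
\item if $k\geq2$, the covariant derivatives of order $k-2$ of $\Rm(g_t)$, $\Rm(\hat g)$ and $\Rm(G)$, each taken with the connection of its own metric.
\end{itemize}

\begin{teor}\label{main}
For each $n\ge2$ there are positive constants $c,C_1,C_2,\dots$ with the following property. Let $M$ be a globally hyperbolic spacetime of dimension $n$ and $S$ a smooth spacelike Cauchy hypersurface. Fix $o\in S$, a Riemannian metric $h$ on $M$ and $m\in\N$. Then there is a Cauchy temporal function $t$ with $t^{-1}(0)=S$ such that, with $\rho=1+d_G(o,\cdot)$:
\begin{itemize}
\item[(i)] $G$ is complete and $G\ge\rho^2h$.
\item[(ii)] At each point, the injectivity radii of $G$ and of the slice through that point are at least $c\rho$.
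\item[(iii)] $Q_k\le C_k\rho^{-k}$ on all of $M$ if $k\le m$, and outside a compact set (depending on $k$) if $k>m$.
\end{itemize}
\end{teor}

In particular, $G$ has bounded geometry, the slices have bounded geometry uniformly in $t$, and every $Q_k$ tends to zero at infinity, in space as well as in time. Nothing is assumed on the curvature or completeness of $g$, or on the topology of $S$. Steepness, the inequality of Bernard and Suhr, and invariance can be obtained at the same time (Remark \ref{recover}).

The estimate $|K|=O(\rho^{-1})$ cannot be improved to $o(\rho^{-1})$ (Remark \ref{optimal}). For decay in $t$ there is an exact threshold.

\begin{teor}\label{threshold}
Let $n\ge2$ and let $\kappa:[0,\infty)\to(0,\infty)$ be continuous and non-increasing. The following are equivalent:
\begin{itemize}
\item[(a)] $\displaystyle\int_0^\infty\exp\Big(-\int_0^s\kappa\Big)\,ds<\infty$.
\item[(b)] Every globally hyperbolic spacetime of dimension $n$ has a Cauchy temporal function $t$, onto $\R$, such that $-\kappa(|t|)\,g_t\le K\le\kappa(|t|)\,g_t$.
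\end{itemize}
In that case $t$ can be chosen with $G$ complete and with any prescribed smooth spacelike Cauchy hypersurface as its zero level.
\end{teor}

For instance, a rate equal to $1/t+\alpha/(t\log t)$ for large $t$ is always attainable if and only if $\alpha>1$.

Section \ref{s2} fixes notation and states the theorem of Bernard and Suhr, the only existence result for temporal functions that we use. In Section \ref{s3} we express the estimates in charts, study their behaviour under changes of $t$, and give two obstructions. Both theorems are proved in Section \ref{s4}. The construction has two steps:

(1) We take temporal functions $\tau\pm\varphi$, with $\varphi$ proper and $\tau|_S=0$, and put $t_0=F(\varphi+\tau)-F(\varphi-\tau)$ with $F$ increasing. As in \cite{BS1}, the gradients of the two terms lie in the same cone, so they cannot cancel. Far from $o$, in any direction, one of the two arguments of $F$ is large. Bounded geometry is thereby reduced to differential inequalities for $F$ (Lemma \ref{profile}, Proposition \ref{bounded}).

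(2) After rescaling $t_0$, the function $t_1=\sinh t_0$ makes the projection onto $S$ Lipschitz. Then $t=e^\psi\sinh t_1$ has the required decay, where $\psi$ is a small multiple of a smoothed distance function of $S$.

\section{Preliminaries. Bernard and Suhr's result}\label{s2}

A \emph{spacetime} is a connected time-oriented Lorentzian manifold of dimension $n\ge2$ and signature $(-,+,\dots,+)$. Manifolds and metrics are $C^\infty$. For causality we follow \cite{O}. A smooth function $t$ is \emph{temporal} if $dt(v)>0$ for every future causal vector $v$. It is \emph{Cauchy temporal} if, in addition, it maps every inextendible causal curve onto $\R$. Its levels are then spacelike Cauchy hypersurfaces.

For any temporal function put
\[
N=\big(-g^{-1}(dt,dt)\big)^{-1/2},\quad \hat g=N^{-2}g,\quad G=\hat g+2\,dt^2,\quad \partial_t=-\operatorname{grad}_{\hat g}t .
\]
We write $G[t]$, $Q_k[t]$, etc., when several functions are involved. The metrics $\hat g$ and $G$ depend only on $t$ and the conformal class of $g$. The field $\partial_t$ is $G$-unit and orthogonal to the levels, and $dt(\partial_t)=1$. Derivatives with respect to $t$ are Lie derivatives along $\partial_t$, so the $Q_k$ are locally defined. Every future causal vector satisfies
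\begin{equation}\label{cone}
dt(v)\le|v|_G\le\sqrt2\,dt(v).
\end{equation}

\begin{lema}\label{complete}
If $G[t]$ is complete, then $t$ is Cauchy temporal. If $t$ is Cauchy temporal, the flow of $\partial_t$ gives a splitting (\ref{split}) with $S=t^{-1}(0)$.
\end{lema}

\begin{proof}
If $G$ is complete, both ends of an inextendible causal curve have infinite $G$-length, and (\ref{cone}) applies. For the second assertion, the maximal integral curves of $\partial_t$ are inextendible timelike curves parametrised by $t$. Hence they are defined on $\R$ and meet $S$ once.
\end{proof}

Let $s$ be temporal and $t=f(s)$ with $f'>0$, and put $b=f'(s)$. Then $\hat g[t]=b^2\hat g[s]$ and $G[t]=b^2G[s]$. The levels and their orthogonal trajectories do not change. The principal curvatures (the eigenvalues of $K$) transform as
\begin{equation}\label{reparam}
\lambda\longmapsto\frac{\lambda}{b}+\frac{d\log b}{dt}.
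\end{equation}
The next lemma allows the levels to tilt.

\begin{lema}\label{tilt}
Let $t$ be temporal, and let $t'$ be a smooth function with $dt'=L\,(dt+\alpha)$, where $L>0$ and $|\alpha|_{G[t]}\le1/4$. Then $t'$ is temporal and
\[
-g^{-1}(dt',dt')\ge-\tfrac12L^2g^{-1}(dt,dt),\qquad C^{-1}L^2G[t]\le G[t']\le CL^2G[t],
\]
where $C$ depends only on $n$.
\end{lema}

\begin{proof}
Take a $\hat g[t]$-orthonormal basis starting with $\partial_t$. The covector $\omega=dt+\alpha$ has time component at least $3/4$ and spatial part of norm at most $1/4$. So it is positive on future causal vectors, and $-\hat g^{-1}(\omega,\omega)\ge1/2$. In this basis,
$L^{-2}G[t']=-\hat g^{-1}(\omega,\omega)\hat g+2\omega^2$
is a positive definite matrix depending continuously on $\alpha$, which ranges over a compact ball.
\end{proof}

A smooth spacelike Cauchy hypersurface is closed and connected, and every inextendible causal curve meets it exactly once \cite[Chapter 14]{O}. The following is therefore a special case of \cite[Theorem 1]{BSu2}.

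\begin{prop}[Bernard--Suhr]\label{BSu}
Let $S$ be a smooth spacelike Cauchy hypersurface of a globally hyperbolic spacetime $M$, and $h$ a Riemannian metric on $M$. There is a smooth function $\tau$ which vanishes on $S$ and satisfies $d\tau(v)\ge|v|_h$ for every future causal vector $v$.
\end{prop}

Since $\tau$ is temporal and $S$ is Cauchy, $\tau^{-1}(0)=S$.

\section{Some properties of temporal functions}\label{s3}

Fix $m\ge3$; this is no restriction in Theorem \ref{main}. Let $B(s)\subset\R^n$ be the open ball of radius $s$ about $0$, and $B=B(1)$. For a tensor on $B$, let $\|\cdot\|_k$ be the supremum of the absolute values of the partial derivatives of order at most $k$ of its components.

\begin{defn}\label{control}
Let $L:M\to(0,\infty)$. A temporal function $t$ is \emph{controlled at scale $L$}, with constants $(A_k)_{k\ge0}$, if for each $p\in M$ there are a smooth embedding $\chi_p:B\to M$ with $\chi_p(0)=p$ and a number $c_p>0$ such that
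\[
\tilde g=c_p\,\chi_p^*g,\qquad \tilde t=\frac{t\circ\chi_p-t(p)}{L(p)}
\]
satisfy:
\begin{itemize}
\item[(a)] $|\det\tilde g|\ge1/A_0$ and $-\tilde g^{-1}(d\tilde t,d\tilde t)\ge1/A_0$ on $B$, for all $p$.
\item[(b)] $\|\tilde g\|_k+\|d\tilde t\|_k\le A_k$, for all $p$ if $k\le m$, and for all $p$ outside a compact set (depending on $k$) if $k>m$.
\end{itemize}
\end{defn}

In statements about a controlled function, \emph{constants} depend only on $n$, on $(A_k)$ and on the order of differentiation. We write $X\lesssim_kY$ if $X$ is at most a constant times $Y$, everywhere when $k\le m$ and outside a compact set when $k>m$.

In the chart $\chi_p$ we have
\begin{equation}\label{Gtilde}
\chi_p^*G=L(p)^2\tilde G,\qquad \tilde G=-\tilde g^{-1}(d\tilde t,d\tilde t)\,\tilde g+2\,d\tilde t^{\,2}.
\end{equation}
Thus $\|\tilde G\|_k\lesssim_k1$. Moreover $\det\tilde G=|\tilde g^{-1}(d\tilde t,d\tilde t)|^n|\det\tilde g|\ge A_0^{-n-1}$. So, for all $p$, the eigenvalues of $\tilde G$ lie between two positive constants.

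If $t$ is controlled at scale $L$ and $R>0$ is a number, then $Rt$ is controlled at scale $RL$. Also, $t$ is controlled at any scale $L'\le L$: with $\theta=L'(p)/L(p)$, use the chart $x\mapsto\chi_p(\theta x)$ and the number $c_p/\theta^2$. Neither operation changes the constants.

\begin{lema}\label{geometry}
Let $t$ be controlled at scale $L$. Then $Q_k\lesssim_kL^{-k}$ for all $k\geq1$. There is a constant $c>0$ such that, at every $p$, the injectivity radii of $G$ and of the level of $t$ through $p$ are at least $cL(p)$.
\end{lema}

\begin{proof}
Let $\tilde Q_k$ be the quantity $Q_k$ of $(\tilde g,\tilde t)$. The lapse of $(\tilde g,\tilde t)$ is a constant multiple of $N\circ\chi_p$. Hence, by scaling, $Q_k(p)=L(p)^{-k}\tilde Q_k(0)$. Now $\tilde Q_k(0)$ is a continuous function of the $k$-jet of $(\tilde g,d\tilde t)$ at $0$; for the curvature of the levels, use the Gauss equation. This function is defined whenever $\tilde g$ is Lorentzian and $d\tilde t$ is timelike. Conditions (a) and (b) confine the jet to a fixed compact subset of that domain, which proves the first claim.

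Consider next a Riemannian metric on a ball of fixed radius, with eigenvalues bounded below and with bounded $C^3$ norm. Its Christoffel symbols are bounded in $C^2$. So the exponential map at the centre is defined on a ball of fixed radius and is bounded in $C^2$ there. Its differential at $0$ is the identity, so it is an embedding on a smaller ball of fixed radius.

This applies to $\tilde G$, because $m\ge3$. It also applies to the metric induced on $\{\tilde t=0\}$. Indeed, $|d\tilde t(0)|$ is bounded below and $\|d\tilde t\|_3$ is bounded. By the implicit function theorem, this level contains a graph through $0$, with bounded $C^4$ norm, over a disc of fixed radius in $\ker d\tilde t(0)$. As $\chi_p$ is an embedding, (\ref{Gtilde}) gives the second claim.
\end{proof}

The following smoothing is standard in bounded geometry (compare \cite{Sh}). We prove it in order to keep track of the constants.

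\begin{lema}\label{smooth}
Let $t$ be controlled at scale $1$, with $G$ complete, and let $r:M\to\R$ be $2$-Lipschitz for $d_G$. There is a smooth function $\bar r$ with $|\bar r-r|\le1$ and $\|d(\bar r\circ\chi_p)\|_k\lesssim_k1$ for all $k\ge0$.
\end{lema}

\begin{proof}
Let $a\ge1$ be a constant such that the eigenvalues of $\tilde G$ lie in $[a^{-2},a^2]$. Then
\[
B_G(p,s/a)\subset\chi_p(B(s))\subset B_G(p,as)\qquad(0<s<1).
\]
Put $s=1/(8a^2)$ and $\delta=s/a$, and take a maximal $\delta$-separated set $\{p_i\}$ in $(M,G)$. Fix a smooth $\vartheta\ge0$, equal to $1$ on $B(s)$ and compactly supported in $B(2s)$. Let $\vartheta_i=\vartheta\circ\chi_{p_i}^{-1}$, extended by zero. The balls $B_G(p_i,\delta)$ cover $M$, so $\sum\vartheta_i\ge1$.

Fix $p$, and consider the indices $i$ for which the support of $\vartheta_i$ meets $B_G(p,as)$. They satisfy $d_G(p,p_i)<3as$, and so $|r(p_i)-r(p)|\le1$. The corresponding balls $B_G(p_i,\delta/2)$ are disjoint and lie in $B_G(p,4as)\subset\chi_p(B)$. Each contains $\chi_{p_i}(B(\delta/2a))$. Comparing volumes, the number of these indices is bounded by a constant.

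Define $\bar r=\sum r(p_i)\vartheta_i/\sum\vartheta_i$. Near $p$,
\[
\bar r-r(p)=\frac{\sum(r(p_i)-r(p))\,\vartheta_i}{\sum\vartheta_i},
\]
so $|\bar r-r|\le1$. Let $\nabla$ be the connection of $G$. Computing in the chart at $p_i$, the norms $|\nabla^l\vartheta_i|_G$ with $l\le k+1$ are bounded in terms of $\|\tilde G\|_k$. Hence $|\nabla^l\bar r|_G\lesssim_k1$ for $1\le l\le k+1$. Passing to partial derivatives in $\chi_p$ gives the claim. For $k>m$, these steps enlarge the exceptional set to a closed bounded neighbourhood of it, which is compact because $G$ is complete.
\end{proof}

\begin{prop}\label{exp}
Let $t$ be controlled at scale $1$. Let $\psi$ be smooth, with $|d\psi|_{G[t]}\le1/4$ and $\|d(\psi\circ\chi_p)\|_k\lesssim_k1$ for all $k\ge0$. Put
\[
t'=e^\psi\sinh t,\qquad L=e^\psi\cosh t .
\]
Then $t'$ is a temporal function controlled at scale $L$, and $C^{-1}L^2G[t]\le G[t']\le CL^2G[t]$ for a constant $C$.
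\end{prop}

\begin{proof}
We have
\begin{equation}\label{dL}
dt'=L\,(dt+\tanh t\;d\psi),\qquad d\log L=d\psi+\tanh t\;dt .
\end{equation}
By Lemma \ref{tilt}, $t'$ is temporal and the metrics compare as stated. Keep the same $\chi_p$ and $c_p$, and put $\ell=(L\circ\chi_p)/L(p)$. Then
\[
d\tilde t'=\ell\,\big(d\tilde t+\tanh(t(p)+\tilde t)\,d(\psi\circ\chi_p)\big).
\]
The function $\tanh$ and each of its derivatives are bounded on $\R$. Since $\ell(0)=1$, (\ref{dL}) gives $\|\log\ell\|_k\lesssim_k1$ for all $k\geq0$. Condition (b) for $t'$ follows. Condition (a) follows from the lower bound for $\ell$ and the first inequality of Lemma \ref{tilt}.
\end{proof}

We end this section with the two obstructions. The first one limits the decay of $K$.

\begin{prop}\label{slab}
Let $M=(-1,1)\times\mathbb{S}^{n-1}$ be the Lorentzian product of an interval and the unit sphere. Suppose that a Cauchy temporal function on $M$ satisfies $K\le\kappa(t)g_t$ for $t\ge0$, with $\kappa$ continuous. Then the integral in Theorem \ref{threshold}(a) is finite.
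\end{prop}

\begin{proof}
Each level $S_t$ is a Cauchy hypersurface, so it projects homeomorphically onto $\mathbb{S}^{n-1}$. Put $a(t)=\exp\int_0^t\kappa$. Since $\partial_tg_t=2K$, we have $g_t\le a(t)^2g_0$ for $t\ge0$. Hence a curve $(t,x(t))$ is causal whenever $|\dot x|_{g_0}\le1/a$.

Suppose that $\int_0^\infty1/a=\infty$, and choose $t_*$ with $\int_0^{t_*}1/a\ge\operatorname{diam}(S_0,g_0)$. Then $S_{t_*}\subset J^+(p)$ for any $p\in S_0$, so $J^+(p)$ projects onto the whole sphere. This is impossible, because every causal curve in $M$ projects to a curve of length at most $2<\pi$.
\end{proof}

\begin{rema}\label{optimal}
We always have $\rho\ge1+|t|$. If a Cauchy temporal function on this spacetime satisfied $\rho|K|\le1$ outside a compact set, Proposition \ref{slab} would apply with $\kappa(t)=1/(1+t)$ for large $t$. But the integral diverges for this $\kappa$. So the rate for $K$ in Theorem \ref{main} is optimal in every dimension, and necessarily $C_1>1$.
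\end{rema}

Two ordered spacelike Cauchy hypersurfaces can be prescribed as levels if one only asks that $G$ be complete \cite[Theorem 2]{BSu2}. A whole foliation can be prescribed in \cite{MN}. Neither is possible in Theorem \ref{main}, even if the decay is dropped.

\begin{prop}\label{two}
Let $M=\R\times\R\times(\R/2\pi\mathbb{Z})$, with the globally hyperbolic metric $-dT^2+dx^2+e^{-2x}d\theta^2$. Let $t$ be a temporal function which is constant on each of the Cauchy hypersurfaces $\{T=0\}$ and $\{T=1\}$. Then $G[t]$ cannot be complete with Ricci curvature bounded below and positive injectivity radius.
\end{prop}

\begin{proof}
Let $b>0$ be the difference of the two values of $t$. Fix $x$. For integers $j$ with $2\pi|j|\le e^x$, the curves $s\mapsto(s,x,2\pi js)$, $0\le s\le1$, are causal. They have the same endpoints and are pairwise non-homotopic. By (\ref{cone}), their $G$-lengths are at most $\sqrt2\,b$.

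Suppose that $G$ has the three properties, with injectivity radius at least $\delta>0$. Lift the curves to the universal covering from a common point. Their endpoints form a $\delta$-separated subset of a closed ball of radius $\sqrt2\,b$. The Bishop--Gromov inequality bounds the cardinality of such a subset independently of $x$. Letting $x\to\infty$ gives a contradiction.
\end{proof}

\section{Splittings of bounded geometry}\label{s4}

We first construct a function $F$ whose derivative grows as fast as we wish, but changes little over intervals of length $1/F'$. It plays the role of the cutoff functions of \cite{MN}, whose method goes back to Greene \cite{Gr}.

\begin{lema}\label{profile}
Let $(\Lambda_j)_{j\ge0}$ be a non-decreasing sequence with $\Lambda_0\ge1$. There is a smooth $F:\R\to\R$, with $F'$ positive and non-decreasing, such that for all $j\ge0$ and $\sigma\in[j,j+1]$ the number $\mu=F'(\sigma)$ satisfies:
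\begin{itemize}
\item[(i)] $\mu\ge\Lambda_j$.
\item[(ii)] If $s\le\sigma+\Lambda_j/\mu$, then $F'(s)\le2\mu$ and $|F^{(l)}(s)|\le\mu^l/\Lambda_j$ for $2\le l\le m+j+1$.
\end{itemize}
\end{lema}

\begin{proof}
Fix a smooth non-increasing function $\theta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For numbers $\lambda_i\in(0,1/2]$ to be chosen, put
\[
\varepsilon_i=\lambda_0\lambda_1\cdots\lambda_i,\qquad q(s)=\sum_{i\ge0}\varepsilon_i\,\theta(s-i),\qquad F(s)=\int_0^s\frac1q .
\]
The function $q$ is smooth, positive and non-increasing, and it is constant on $(-\infty,0]$. On $[i,i+1]$ we have $\varepsilon_{i+1}\le q\le2\varepsilon_i\le1$, and $q^{(r)}(s)=\varepsilon_i\theta^{(r)}(s-i)$ for $r\ge1$.

For $l\ge2$, the derivative $F^{(l)}$ is a fixed linear combination of terms $q^{-1-a}q^{(r_1)}\cdots q^{(r_a)}$, where $1\le a\le l-1$ and the $r_\nu\ge1$ add up to $l-1$. Since $\varepsilon_i\le\lambda_i$, it follows that
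\begin{equation}\label{Fl}
|F^{(l)}|\le b_l\,\lambda_i\,q^{-l}\quad\text{on }[i,i+1],
\end{equation}
where $b_l$ depends only on $l$ and $\theta$. We may take $b_l$ non-decreasing in $l$, with $b_2\ge\max(1,\sup|\theta'|)$. Now choose $\lambda_i=(2^{m+i+2}\,b_{m+i+2}\,\Lambda_{i+1})^{-1}$, so that
\begin{equation}\label{choice}
2^l\,b_l\,\Lambda_j\,\lambda_i\le1\qquad\text{if }i\ge j-1\text{ and }2\le l\le m+j+1 .
\end{equation}

Then $\mu=1/q(\sigma)\ge1/(2\lambda_j)\ge\Lambda_j$, which is (i). By (\ref{choice}) we also have $|q'|\le1/(2\Lambda_j)$ on $[j,\infty)$. As $q$ is non-increasing, this gives $q(s)\ge q(\sigma)/2$ for all $s\le\sigma+\Lambda_jq(\sigma)$. That is, $F'(s)\le2\mu$.

It remains to bound $F^{(l)}(s)$, which vanishes if $s\le0$. Let $s\in[i,i+1]$. If $i\ge j-1$, then (\ref{Fl}) and (\ref{choice}) give
$|F^{(l)}(s)|\le b_l\lambda_i(2\mu)^l\le\mu^l/\Lambda_j$.
If $i\le j-2$, then $q(s)\ge\varepsilon_{j-1}=\varepsilon_j/\lambda_j\ge q(\sigma)/(2\lambda_j)$. Hence
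$|F^{(l)}(s)|\le b_l(2\lambda_j\mu)^l\le\mu^l/\Lambda_j$.
\end{proof}

From now on, $M$, $S$ and $h$ are as in Theorem \ref{main}. Enlarging $h$, we assume that it is complete. A constant is \emph{universal} if it depends only on $n$ and on the order of differentiation.

\begin{prop}\label{bounded}
There is a temporal function $t_0$, controlled at scale $1$ with universal constants, such that $t_0^{-1}(0)=S$, $G[t_0]\ge h$ and $|K[t_0]|\le1/4$.
\end{prop}

\begin{proof}
Take a smooth proper function $\varphi:M\to[0,\infty)$, and apply Proposition \ref{BSu} to the metric $h+d\varphi^2$. The resulting $\tau$ satisfies $d\tau(v)>|d\varphi(v)|$ on future causal vectors. Put
\[
u_\pm=\varphi\pm\tau,\qquad w=\max(u_+,u_-)=\varphi+|\tau| .
\]
Then $u_+$ and $-u_-$ are temporal, and $w$ is non-negative and proper. For any smooth $F$ with $F'>0$, the function
\begin{equation}\label{t0}
t_0=F(u_+)-F(u_-)
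\end{equation}
is temporal and vanishes exactly on $S$. We first fix some quantities that do not depend on $F$, and only then choose $F$.

For $j\ge0$, let $\Xi_j$ be the set of covectors
\[
\xi=a_+\,du_+|_p-a_-\,du_-|_p,\qquad w(p)\le j+1,\quad a_\pm\ge0,\quad\max(a_+,a_-)=1 .
\]
This is a compact set of timelike covectors. For $\xi\in\Xi_j$ put $\nu_\xi=-g^{-1}(\xi,\xi)>0$ and $G_\xi=\nu_\xi g_p+2\xi^2$. Consider the $G_\xi$-orthonormal bases $e=(e_0,\dots,e_{n-1})$ of $T_pM$ with $\xi(e_0)=1$ and $\xi(e_i)=0$ for $i\ge1$. The pairs $(\xi,e)$ form a compact set. For each of them define
\[
\Phi(y)=\exp^h_p\Big(\sum_iy^ie_i\Big),\qquad\gamma=\nu_\xi\,\Phi^*g,\qquad U_\pm=u_\pm\circ\Phi .
\]
The matrix of $\gamma$ at $0$ is $\eta=\operatorname{diag}(-1,1,\dots,1)$. By compactness, there is $D_j\ge1$ such that, for all these pairs:
\begin{itemize}
\item $h_p\le D_jG_\xi$, and $\Phi$ is an embedding on $B(1/D_j)$;
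\item on this ball, the partial derivatives of $\gamma$ and $U_\pm$ of orders $1,\dots,m+j+1$ are bounded by $D_j$.
\end{itemize}

Let $F$ be given by Lemma \ref{profile}, for a sequence $\Lambda_j\ge nD_j$ to be specified. Let $p\in M$ and $\sigma=w(p)$. Let $j$ be the integer part of $\sigma$, and $\mu=F'(\sigma)$. Since $F'$ is non-decreasing, $dt_0|_p=\mu\,\xi$ with $\xi\in\Xi_j$. In particular,
\[
G[t_0]_p=\mu^2G_\xi\ge h_p .
\]
Choose a basis $e$ for $\xi$, and put $\chi_p(x)=\Phi(x/\mu)$ and $c_p=\mu^2\nu_\xi$. As $\mu\ge\Lambda_j\ge D_j$, the map $\chi_p$ is an embedding of $B$. The components of $\tilde g$ at $x$ are those of $\gamma$ at $x/\mu$, so
\begin{equation}\label{gclose}
\|\tilde g-\eta\|_{m+j}\le nD_j/\Lambda_j .
\end{equation}

Next, we have $d\tilde t_0(0)=dx^0$ and
\[
\tilde t_0(x)=F(U_+(x/\mu))-F(U_-(x/\mu))-t_0(p).
\]
On $B$, both arguments of $F$ are at most $\sigma+nD_j/\mu\le\sigma+\Lambda_j/\mu$. So Lemma \ref{profile}(ii) applies to them. Let $2\le k\le m+j+1$. By the chain rule, a partial derivative of order $k$ of $F(U_\pm(x/\mu))$ is a sum of terms
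\[
\mu^{-k}\,F^{(l)}(U_\pm)\;\partial^{\beta_1}U_\pm\cdots\partial^{\beta_l}U_\pm,\qquad1\le l\le k,\quad|\beta_i|\ge1,\quad\sum|\beta_i|=k .
\]
The number of terms depends only on $k$. A term with $l=1$ is bounded by $2D_j\mu^{1-k}\le2D_j/\Lambda_j$. A term with $l\ge2$ is bounded by $D_j^l\mu^{l-k}/\Lambda_j\le D_j^l/\Lambda_j$. Therefore
\begin{equation}\label{tclose}
\|d\tilde t_0-dx^0\|_{m+j}\le D_j'/\Lambda_j,
\end{equation}
where $D'_j$ depends only on $n$, $m+j$ and $D_j$.

Fix $\delta_n\in(0,1)$, depending only on $n$, such that $|\det\tilde g|\ge1/2$ and $-\tilde g^{-1}(\omega,\omega)\ge1/2$ whenever the components of $\tilde g-\eta$ and $\omega-dx^0$ are bounded by $\delta_n$. Choose the $\Lambda_j$ so large that the right-hand sides of (\ref{gclose}) and (\ref{tclose}) are at most $\delta_n$. Then Definition \ref{control} holds at scale $1$ with $A_k=4$ for all $k$. Indeed, the bound of order $k$ holds whenever $j\ge k-m$. This covers all of $M$ if $k\le m$, and the complement of the compact set $\{w\le k-m\}$ otherwise.

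Finally, by Lemma \ref{geometry}, $|K[t_0]|$ has a universal bound on $M$. Replace $t_0$ by $Rt_0$, for a suitable universal $R\ge1$. This gives $|K|\le1/4$ and preserves the other properties.
\end{proof}

\begin{coro}\label{sliced}
There is a Cauchy temporal function $t_1$, controlled at scale $1$ with universal constants, such that $t_1^{-1}(0)=S$, $G[t_1]\ge h$, and the metrics of its slices satisfy
\begin{equation}\label{twosided}
\tfrac14\,g_0\le g_t\le4(1+t^2)^2g_0\qquad\text{for all }t\in\R .
\end{equation}
\end{coro}

\begin{proof}
Put $t_1=\sinh t_0$. Then $G[t_1]=\cosh^2t_0\;G[t_0]\ge G[t_0]\ge h$, so both functions are Cauchy temporal by Lemma \ref{complete}. By Proposition \ref{exp} with $\psi=0$, the function $t_1$ is controlled at scale $\cosh t_0\ge1$, hence at scale $1$.

As $|K[t_0]|\le1$, the metric induced by $G[t_0]$ on $\{t_0=s\}$ lies between $e^{-2|s|}g_0$ and $e^{2|s|}g_0$. Passing to $t_1$ multiplies it by $\cosh^2s$. Now use $e^{|s|}\le2\cosh s$ and $\cosh^2s=1+\sinh^2s$.
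\end{proof}

Conversely, if $g_0$ is complete and (\ref{twosided}) holds, then $dt^2+g_t$ is complete and Lemma \ref{complete} applies. So a spacetime is globally hyperbolic if and only if it is conformal to some $(\R\times S,-dt^2+g_t)$ with $g_0$ complete and satisfying (\ref{twosided}). In particular, the sufficient conditions for global hyperbolicity in \cite[Theorem 2.1]{CC} are also necessary, up to a conformal factor and a choice of slicing.

The last step adapts a Riemannian device, due to Gromov and to Lott and Shen (see \cite{LS}). There, a metric of bounded geometry is multiplied by the exponential of a smoothed distance, in order to obtain quadratic curvature decay. Here the factor has to come from a change of temporal function.

\begin{proof}[Proof of Theorem \ref{main}]
Take $t_1$ from Corollary \ref{sliced}, and put $G_1=G[t_1]$. Let $g_0$ be the complete metric induced by $G_1$ on $S$, and $\pi:M\to S$ the projection of the splitting given by $t_1$. By the lower bound in (\ref{twosided}), the function $r=d_{g_0}(o,\pi(\cdot))$ is $2$-Lipschitz for $G_1$. Let $\bar r$ be its smoothing from Lemma \ref{smooth}. For a universal $\varepsilon\in(0,1]$, the function $\psi=\varepsilon\bar r$ satisfies $|d\psi|_{G_1}\le1/4$. Put
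\[
t=e^\psi\sinh t_1,\qquad L=e^\psi\cosh t_1,\qquad G=G[t].
\]
Then $t^{-1}(0)=S$. By Proposition \ref{exp}, $t$ is controlled at scale $L$ with universal constants. Write $\asymp$ for comparability on all of $M$ with universal constants. Then
\begin{equation}\label{compare}
G\asymp L^2G_1,\qquad L\asymp e^{\varepsilon r+|t_1|}\ge1 .
\end{equation}
In particular $G$ is complete, and $t$ is Cauchy temporal.

We claim that $L\asymp\rho$. By (\ref{dL}), $|d\log L|_{G_1}\le5/4$. So $|dL|_G$ has a universal bound, by (\ref{compare}). As $L(o)\le e$, the function $L$ is at most a universal multiple of $\rho$.

For the opposite inequality, join $o$ to $\pi(p)$ by a minimising geodesic of $(S,g_0)$, and continue to $p$ along the fibre of $\pi$. Parametrise both pieces by $G_1$-arclength. On the first piece $t_1=0$ and $r$ increases at unit rate. On the second, $r$ is constant and $|t_1|$ increases at unit rate. By (\ref{compare}), the $G$-length of the path is at most a universal multiple of
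\[
\int_0^{r(p)}e^{\varepsilon s}\,ds+e^{\varepsilon r(p)}\int_0^{|t_1(p)|}e^s\,ds\le\Big(\frac1\varepsilon+1\Big)e^{\varepsilon r(p)+|t_1(p)|}.
\]
This proves the claim.

Items (ii) and (iii) now follow from Lemma \ref{geometry}. Moreover, $G\ge c'\rho^2G_1\ge c'\rho^2h$ with $c'>0$ universal. Carrying out the construction with $h/c'$ in place of $h$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Proposition \ref{slab} shows that (b) implies (a). Assume (a). For $t\ge0$ put
\[
a(t)=\exp\int_0^t\kappa,\qquad I(t)=\int_t^\infty\frac1a,\qquad b=aI,\qquad\beta=\frac{b'}b=\kappa-\frac1b .
\]
Since $\kappa$ is non-increasing, $b(t)\ge\int_0^\infty e^{-\kappa(t)s}\,ds=1/\kappa(t)$. Hence $\beta\ge0$. Since $1/b=-(\log I)'$ and $I(t)\to0$, we have $\int_0^\infty1/b=\infty$.

Approximate the continuous function $\beta$ by a smooth $\bar\beta$ which vanishes near $0$ and satisfies
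\[
0\le\bar\beta\le\beta+\frac1{2b},\qquad\int_0^\infty|\bar\beta-\beta|\le\log2 .
\]
Then $\bar b(t)=b(0)\exp\int_0^{|t|}\bar\beta$ is smooth and even on $\R$, and $b/2\le\bar b\le2b$ on $[0,\infty)$. So $t\mapsto\int_0^t1/\bar b$ is a diffeomorphism of $\R$.

Take $t_0$ from Proposition \ref{bounded}, for any smooth spacelike Cauchy hypersurface $S$ (one exists by \cite{BS1}). Define $t:M\to\R$ by $t_0=\int_0^t1/\bar b$. Its zero level is $S$, and $G[t]=\bar b(t)^2G[t_0]\ge b(0)^2G[t_0]$ is complete. By (\ref{reparam}), the absolute values of the principal curvatures are at most
\[
\bar\beta+\frac1{4\bar b}\le\beta+\frac1{2b}+\frac1{2b}=\kappa,
\]
where all functions are evaluated at $|t|$.
\end{proof}

\section{Some consequences}\label{s5}

\begin{rema}\label{recover}
(1) By (\ref{cone}) and Theorem \ref{main}(i), $dt(v)\ge\rho|v|_h/\sqrt2$ on future causal vectors. Given a positive continuous function $f$, choose $h$ with $f^2|g(v,v)|\le h(v,v)$ for all $v$. Evaluating (i) on $\partial_t$ gives
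\begin{equation}\label{lapse}
N\le\frac1{f\rho}.
\end{equation}
So $t$ can be chosen steep as in \cite{MS} and uniform as in \cite{BSu2}.

(2) Let $\Gamma$ be a compact Lie group acting on $M$ by conformal diffeomorphisms which preserve $S$ and the time orientation. Then $t$ can be chosen $\Gamma$-invariant, as in \cite{Mu}, if $o$ is replaced by its orbit in the definition of $\rho$. Indeed, take $\varphi$ invariant and average $\tau$ over $\Gamma$. This preserves $\tau|_S=0$ and $d\tau(v)>|d\varphi(v)|$. Then $t_0$ and $t_1$ are invariant, $\Gamma$ acts by isometries of $G_1$, and $\pi$ is equivariant. Now take $r=d_{g_0}(\Gamma o,\pi(\cdot))$ and average $\bar r$. This preserves the bounds for $\bar r-r$ and for the covariant derivatives of $\bar r$. The rest of the proof is unchanged.
\end{rema}

Finally, the unit lapse and the decay of $K$ give a global energy estimate for wave equations whose coefficients have arbitrary growth.

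\begin{coro}\label{energy}
For each $n\ge2$ there is $q>0$ with the following property. Let $M$ and $S$ be as in Theorem \ref{main}, and let $P=\Box_g+X+V$, where $X$ is a smooth real vector field and $V$ a smooth real function. Then $t$ in Theorem \ref{main} can be chosen so that, for every smooth real solution of $Pu=0$ with compactly supported Cauchy data on $S$, the energy
\[
E(t)=\int_{\{t\}\times S}\big((\partial_tu)^2+|Du|_{g_t}^2+\rho^{-2}u^2\big)\,d\mathrm{vol}_{g_t}
\]
satisfies $(1+|t|)^{-q}E(0)\le E(t)\le(1+|t|)^qE(0)$ for all $t\in\R$.
\end{coro}

\begin{proof}
Let $X^\flat=g(X,\cdot)$. Choose $h$ so large that $|X^\flat|_h\le1$ and that (\ref{lapse}) holds with $f^2=1+|V|$. Then $|X^\flat|_G\le\rho^{-1}$ and $N^2|V|\le\rho^{-2}$. In the splitting (\ref{split}),
\[
N^2Pu=-\partial_t^2u+\Delta_{g_t}u-(\tr K)\,\partial_tu+\hat g^{-1}\big((n-2)\,d\log N+X^\flat,du\big)+N^2Vu .
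\]
Let $\mathcal E$ be the integrand of $E$. By Theorem \ref{main}(iii) with $k=1$, we get $|\partial_t^2u-\Delta_{g_t}u|\le C\rho^{-1}\mathcal E^{1/2}$ with $C$ universal.

By finite propagation speed, the support of $u$ meets each slab $\{|t|\le T\}$ in a compact set \cite[Chapter 3]{BGP}. Since $\rho$ is $1$-Lipschitz, $E$ is locally Lipschitz. Integrating by parts, for almost every $t$,
\begin{align*}
E'(t)=\int\Big(&2\,\partial_tu\,(\partial_t^2u-\Delta_{g_t}u)-2K(Du,Du)\\
&+2\rho^{-2}u\,\partial_tu-2\rho^{-3}(\partial_t\rho)\,u^2+\mathcal E\tr K\Big)\,d\mathrm{vol}_{g_t}.
\end{align*}
Each term is bounded by a universal multiple of $\mathcal E/\rho$, and $\rho\ge1+|t|$. Hence $|E'|\le qE/(1+|t|)$ with $q$ universal, and the result follows by integration.
\end{proof}

\end{document}
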